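# EXACT λ LINE AND SUPERFLUID–SUPERFLUID COEXISTENCE IN THE RANDOM-ANISOTROPY BLUME–EMERY–GRIFFITHS MODEL

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The random-anisotropy Blume–Emery–Griffiths model of ³He–⁴He mixtures in aerogel is analysed without approximations on $\mathbb Z^d$, $d\ge3$. The aerogel is a translation invariant random network of strands of unbounded thickness, with arbitrarily small concentration and summable correlations. We prove that, whenever the aerogel favours ⁴He, the superfluid transition temperature is independent of the ³He concentration and takes its largest possible value. The transition is continuous along this whole line, so the tricritical point disappears. Phase separation survives at low temperature, where both coexisting phases are superfluid.

## 1. Introduction

Quenched randomness can change the topology of a phase diagram, and helium mixtures give one of the clearest examples. In the bulk, the λ line of ³He–⁴He meets the coexistence curve at a tricritical point [1]. In aerogel, a tenuous network of silica strands, the two curves separate and the mixture demixes into two superfluids [2].

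Maritan et al. [3] modelled the aerogel by a two-valued random anisotropy in the Blume–Emery–Griffiths model. Buzano, Maritan and Pelizzola [4] treated this model in the pair approximation of the cluster variation method. Their main finding was that correlations in the disorder raise the critical temperature and help to detach the λ line. Berker and coworkers [5] traced the detachment to the connectivity and tenuousness of the aerogel, and Cieplak et al. [6] found it in mean field theory for periodic media. These studies are approximate or numerical.

Rigorous results cover other situations. The pure model has a tricritical point in every dimension $d\ge2$ [7]. For $d=2$, independent disorder removes the jump in concentration [8]. For $d\ge3$, coexistence between phases related by a symmetry survives weak disorder [9–11], and an approach without symmetry was outlined in [12]. In aerogel the disorder is locally strong and percolates, and no symmetry exchanges the two isotopes. To our knowledge the phase diagram of [2–4] has not been proved in any finite dimension.

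Here we establish its main features for an explicit aerogel of arbitrarily small concentration. The rise in critical temperature is the largest that any arrangement of impurities can produce, and this fixes the λ line exactly. The mechanism is the ordering of rare thick regions, proposed by Vojta [13] for planar defects. The main difficulty is to show that phase separation survives such regions on all scales at once.

Sec. 2 defines the model and derives a multiscale estimate on droplets. Sec. 3 uses it to obtain the phase diagram, and Sec. 4 discusses the scope of the result.

## 2. Definition of the model and the droplet estimate

The spins $S_i\in\{0,\pm1\}$ sit on $\mathbb Z^d$, $d\ge3$, with $0$ standing for ³He and $\pm1$ for ⁴He. The biquadratic coupling is zero, as in [4], so

$$H=-J\sum_{\langle ij\rangle}S_iS_j+\sum_i\Delta_iS_i^2 .\tag{1}$$

We set $J=k_B=1$ and $\beta=1/T$. The anisotropy equals $\Delta_0\in[-\infty,0]$ on a random set $\mathcal A$, the aerogel, and $\Delta_1\in\mathbb R$ elsewhere. The value $-\infty$ forbids $S_i=0$. Distances are in the maximum norm.

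Let $\mu_A^a$ be the Gibbs measure in a finite set $A$ with all outside spins equal to $a\in\{0,1\}$. By Griffiths' inequalities [14], expectations of products of spins are nonnegative and nonincreasing in each $\Delta_i$. They increase with $A$ if $a=0$ and decrease if $a=1$. Hence infinite volume states $\langle\cdot\rangle^a$ exist. With $o$ the origin and $\mathbb E$ the disorder average, put

$$m=\mathbb E\langle S_o\rangle^1,\qquad q=\mathbb E\langle S_o^2\rangle^1,\qquad q^0=\mathbb E\langle S_o^2\rangle^0\le q .\tag{2}$$

Here $m$ is the superfluid order parameter and $1-q$ the ³He concentration. As monotone limits, $m$ and $q$ are upper semicontinuous in the parameters and $q^0$ is lower semicontinuous. Thus $q-q^0$ bounds any jump of the concentration.

**The aerogel.** Fix $0<\delta\le400^{-d}$. We shall choose large integers $R=R(d)$ and $M=M(d,\delta)$, and then $k_0$. For $k\ge1$ let $\ell_k=2^{M^k}$. A *$k$-cell* is a cube $Q=\ell_kz+[0,\ell_k)^d$ with $z\in\mathbb Z^d$, and $Q^*$ is the union of the $3^d$ cells centred on $Q$.

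For each $k\ge k_0$, independently, build a network $\mathcal A_k$ with $r=\lfloor\ell_k/8R\rfloor$ and $w=\lceil\log^2\ell_k\rceil$:

1. Give the sites independent uniform labels in $[0,1]$. A site is a *node* if its label exceeds all others within distance $r$.
2. Join each ordered pair of nodes within distance $6Rr$ by the lattice path that adjusts the coordinates one after another.
3. Let $\mathcal A_k$ consist of the sites within distance $w$ of these paths.

The aerogel is $\mathcal A=\bigcup_{k\ge k_0}\mathcal A_k$. Its law is translation invariant and mixing.

The labels in a $k$-cell $Q$, denoted collectively by $\omega_Q$, influence $\mathcal A_k$ only in $Q^*$. Since nodes are more than $r$ apart, for large $k_0$ every realization satisfies

$$|\mathcal A_k\cap Q|\le C\ell_kw^{d-1}\le\ell_k^{4/3}.\tag{3}$$

Put $\eta=\ell_{k_0}^{-1/3}$. The concentration $p=\mathbb P(o\in\mathcal A)$ is at most $C\eta$, and we require $p\le\delta/2$. Independence of the networks and (3) also give

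$$\sum_i\big|\mathrm{Cov}(1_{o\in\mathcal A},1_{i\in\mathcal A})\big|\le C\sum_{k\ge k_0}\ell_k^{8/3-d}\le C\eta .\tag{4}$$

For the rest of this section we keep only the networks with $k\le K$, and $\Lambda$ is a $K$-cell, of side $N=\ell_K$. Constants $C,c$ depend only on $d$ through Lemma 2, and on $d,\delta,M$ afterwards. All estimates hold for arbitrary values of the two anisotropies.

**Free energies.** Let $\partial A$ be the set of ordered neighbouring pairs, or *bonds*, $(i,j)$ with $i\in A$ and $j\notin A$. Put $h_i=d-\Delta_i$. Up to a constant independent of the spins, the hamiltonian of $\mu^a_A$ is

$$H_A^a=\frac12\sum_{\langle ij\rangle\subset A}(S_i-S_j)^2+\frac12\sum_{(i,j)\in\partial A}(S_i-a)^2+\sum_{i\in A}v_i(S_i),\tag{5}$$

where $v_i(s)=h_i(1-s^2)$ if $h_i\ge0$ and $v_i(s)=|h_i|s^2$ otherwise. Define

$$f^a(A)=\log\sum_Se^{-\beta H^a_A},\qquad F^a(A)=\mathbb Ef^a(A),\qquad \theta=\max_{a}\frac1{|\Lambda|}\sum_{i\in\Lambda}\mathbb E\,\mu^a_\Lambda(S_i\ne a).$$

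**Lemma 1.** *Let $\beta\ge1$. Changing one $\Delta_i$ changes $f^a(A)$ by at most $C\beta$. For disjoint finite sets $A,B$,*

$$f^a(A)+f^a(B)\le f^a(A\cup B),\tag{6}$$

*and for every finite $A$,*

$$F^a(A)\ge\frac{|A|}{|\Lambda|}F^a(\Lambda)-2\beta\theta\,|\partial A| .\tag{7}$$

*Proof.* Since $\min v_i=0$, the sum over $S_i$ of the Boltzmann factors involving that spin lies in $[e^{-4d\beta},3]$. This gives the first assertion.

The difference $H^a_A+H^a_B-H^a_{A\cup B}$ is the sum of $(S_i-a)(S_j-a)$ over bonds from $A$ to $B$. It is nonnegative for $a=1$. For $a=0$ it has mean zero under $\mu_A^0\otimes\mu_B^0$. Jensen's inequality gives (6).

For (7), write $H^a_\Lambda=\sum_ie_i$, sharing each internal bond equally between its endpoints. Order the sites and put

$$\psi_i=\mathbb E\big[\mathrm{Ent}(S_i\mid S_j,\,j<i)-\beta\langle e_i\rangle\big],$$

with conditional entropy and expectation taken in $\mu_\Lambda^a$. Then $\sum_i\psi_i=F^a(\Lambda)$. For $B\subset\Lambda$, use the marginal of $\mu^a_\Lambda$ on $B$ in the Gibbs variational principle. Conditioning decreases entropy, so

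$$F^a(B)\ge\sum_{i\in B}\psi_i-2\beta\sum_{(i,j)\in\partial B,\ j\in\Lambda}\mathbb E\,\mu^a_\Lambda(S_i\ne a).$$

Take $B=\Lambda\cap(A+y)$ and sum over $y\in\mathbb Z^d$. The right side gives at least $|A|F^a(\Lambda)-2\beta\theta|\Lambda||\partial A|$. By translation invariance the left side gives $\sum_yF^a(A\cap(\Lambda-y))$. The translates of $\Lambda$ form $|\Lambda|$ tilings, so by (6) this is at most $|\Lambda|F^a(A)$. ∎

**Regular droplets.** Ordinary contours can run along the strands indefinitely, so we first remove their thin parts. Let $n_k(A)$ be the number of $k$-cells containing the first endpoint of a bond of $\partial A$. Call $A\subset\Lambda$ *regular* if

$$n_k(A)\le\ell_k^{5/4-d}\,|\partial A|\qquad(1\le k\le K).\tag{8}$$

We use the isoperimetric inequality in a box $D$ whose sides differ by at most a factor two. If $D$ contains $s$ bonds of $\partial A$, then

$$\min(|D\cap A|,|D\setminus A|)\le C\min\big(s^{d/(d-1)},\,|D|^{1/d}s\big).\tag{9}$$

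**Lemma 2.** *If $M$ is large, then for every $U\subset\Lambda$ there is a regular set $A$ with*

$$|A\triangle U|\le\frac{\delta}{8}|\Lambda|,\qquad|\partial A\setminus\partial U|\le\frac1{12}|\partial A| .\tag{10}$$

*Proof.* We construct $U_0=U,U_1,\dots,U_K$ and take $A=U_K$. Set $\ell_0=1$ and $\gamma=1/(8(d-1))$. At step $k$ write $\ell=\ell_k$ and $\rho=10\ell_{k-1}$.

Call a $k$-cell $Q$ *heavy* if $Q^*$ contains at least $\ell^{d-9/8}$ bonds of $\partial U_{k-1}$, and *light* otherwise. If $Q$ is light, (9) shows that either $U_{k-1}$ or its complement has at most $V=C\ell^{d-1/8-\gamma}$ sites in $Q^*$. Call $Q$ empty in the first case and full in the second. Touching light cells are of the same type, because $2V<\ell^d$. A site of a light cell is *exceptional* if its membership in $U_{k-1}$ disagrees with that type. All exceptional sites lie in $\Lambda$.

For heavy $Q$, let $G_Q$ be the set of sites within distance $t$ of $Q$. By averaging over $t\in[\ell,2\ell)$, as in minimal section arguments [15], choose $t$ so that at most $C\rho V/\ell$ exceptional sites lie outside $G_Q$ and within distance $\rho+1$ of it. Obtain $U_k$ by correcting every exceptional site that lies in no $G_Q$.

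Then $|U_k\triangle U_{k-1}|\le C\ell^{-1/8}|\Lambda|$, which sums to the first bound in (10). Also, every bond of $\partial U_k$ has an endpoint in some $G_Q$.

For any finite $B$ put

$$c_k(B)=|\partial B\setminus\partial U|+\sum_{j=1}^k\ell_j^{d-5/4}n_j(B).$$

Let $\phi_k(B)$ count the bonds $(i,i')\in\partial B$ for which $B$ and $U_k$ differ somewhere within distance $10\ell_k$ of $i$. We prove by induction that, for all $B$,

$$c_k(B)\le|\partial B|\sum_{j=1}^k\ell_j^{-\gamma/2}+\ell_k^d\,\phi_k(B).\tag{11}$$

This is clear for $k=0$. At step $k$, let $\mathcal H$ be the family of heavy cells $Q$ such that $B=U_{k-1}$ on $Q^*$. Then $|\mathcal H|\,\ell^{d-9/8}\le3^d|\partial B|$.

Consider a bond $(i,i')\in\partial B$ not counted by $\phi_k$. It belongs to $\partial U_k$, so $i$ is within distance one of some $G_Q$. On $Q^*$ we have $B=U_k=U_{k-1}$, so $Q\in\mathcal H$. Therefore

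$$n_k(B)\le\phi_k(B)+5^d|\mathcal H| .$$

If this bond is counted by $\phi_{k-1}$, then a corrected site lies within distance $\rho$ of $i$. That site is outside $G_Q$ and within distance $\rho+1$ of it. Hence

$$\phi_{k-1}(B)\le\phi_k(B)+C\rho^{d+1}\frac V\ell|\mathcal H|\le\phi_k(B)+C\rho^{d+1}\ell^{-\gamma}|\partial B| .$$

Insert both bounds in $c_k=c_{k-1}+\ell^{d-5/4}n_k$. The coefficient of $\phi_k$ is $\ell_{k-1}^d+\ell^{d-5/4}\le\ell^d$. The coefficient of $|\partial B|$ grows by at most $C\ell_{k-1}^{2d+1}\ell^{-\gamma}+C\ell^{-1/8}$. This is below $\ell^{-\gamma/2}$ for large $M$, since $\ell_{k-1}\le\ell^{1/M}$, and (11) follows.

Finally $\phi_K(U_K)=0$, so $c_K(A)\le|\partial A|/12$ for large $M$. This gives (8) and the second bound in (10). ∎

**The effect of the disorder.** Fix $a$ and put $b=1-a$. A droplet $A$ of phase $b$ changes the logarithm of the partition function, apart from its surface energy, by

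$$X(A)=f^b(A)+f^a(\Lambda\setminus A)-f^a(\Lambda).$$

We control it by the coarse graining of [16]. Following Ding and Zhuang [10], we apply concentration to the free energy of the whole box, but conditional expectations replace their symmetry transformation.

**Lemma 3.** *There are at most $e^{Cn}$ regular sets with $|\partial A|=n\ge1$. Suppose that $k_0$ is large, $\beta\ge1$ and $F^0(\Lambda)=F^1(\Lambda)$. Then, outside an event of probability at most $CN\exp(-nN^{-4/3})$, all these sets satisfy*

$$X(A)\le C\eta^{1/4}\beta n+2\beta\theta\,(2n+|\partial\Lambda|).\tag{12}$$

*Proof.* We begin with the counting. A set with at most $Ds$ elements, $D\ge1$, has at most $(eD)^s$ subsets of size at most $s$. Let $\mathcal N_k$ be the family of cells counted by $n_k(A)$, so that $\mathcal N_K=\{\Lambda\}$. Given $\mathcal N_{k+1}$, (8) leaves at most $\exp(Cn\ell_k^{5/4-d}\log\ell_k)$ choices for $\mathcal N_k$. The sequence $(\mathcal N_i)_{i\ge k}$ thus takes at most $\exp(Cn\ell_k^{4/3-d})$ values. Given $\mathcal N_1$, the $n$ bonds of $\partial A$ are chosen among at most $2d\ell_1^dn$. This proves the first assertion.

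Let $A_j$ be the union of the dyadic cubes of side $2^j$ that are more than half filled by $A$. By (9),

$$|A_j\triangle A_{j+1}|\le C2^jn .$$

Again by (9), at most $Cn2^{-j(d-1)}$ pairs of adjacent cubes have exactly one member in $A_j$. These pairs determine $A_j$. Each meets a cell of $\mathcal N_k$, where $k\ge1$ is the first index with $\ell_k\ge2^j$. Since $\log\ell_k\le C(j+1)$, there are at most $\exp(C(j+1)n2^{-j(d-1)})$ choices for $A_j$ given $\mathcal N_k$. For $d\ge3$, therefore,

$$\#\{\text{sequences }(A_i)_{i\ge j}\}\le\exp\big(Cn2^{-5j/3}\big).\tag{13}$$

We turn to concentration. For a family $I$ of cells of levels $k_0,\dots,K$, define

$$Y(I)=\mathbb E[f^b(\Lambda)\mid\omega_I]-F^b(\Lambda)+\mathbb E[f^a(\Lambda)\mid\omega_{I^c}]-f^a(\Lambda),$$

so that $Y(\emptyset)=0$. Put a $k$-cell in $I_j$ if the dyadic cube of side $\max(2^j,\ell_k)$ containing it is more than half filled by $A$. The sequence in (13) determines $I_j$ and $I_{j+1}$, and $I_j=\emptyset$ when $2^j>N$.

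By (3) and Lemma 1, changing $\omega_Q$ for a $k$-cell changes any of the free energies by at most $C\beta\ell_k^{4/3}$. Passing through $I_j\cap I_{j+1}$ writes $Y(I_j)-Y(I_{j+1})$ as a signed sum of four martingales. Their increments are indexed by cells contained in $A_j\triangle A_{j+1}$. The squared bounds on these increments sum to at most

$$C\beta^2\sum_{k\ge k_0}\ell_k^{8/3-d}\,2^jn\le C\eta\beta^22^jn .$$

Azuma's inequality gives

$$\mathbb P\big(|Y(I_j)-Y(I_{j+1})|>\eta^{1/4}\beta n2^{-j/6}\big)\le8\exp\big(-c\eta^{-1/2}n2^{-4j/3}\big).$$

For small $\eta$ this outweighs (13). Summing over $2^j\le N$, we get $Y(I_0)\le C\eta^{1/4}\beta n$ for all our sets $A$, with the stated probability.

It remains to compare $X$ with $Y$. Call $Q$ a border cell if $Q^*$ meets both $A$ and its complement. There are at most $3^dn_k(A)$ such cells at level $k$. By (8), their total influence on a free energy is at most

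$$C\beta n\sum_{k\ge k_0}\ell_k^{4/3+5/4-d}\le C\eta\beta n .$$

Apart from border cells, the free energies of $A$ depend only on $\omega_{I_0}$, and those of $\Lambda\setminus A$ only on $\omega_{I_0^c}$. Taking conditional expectations in (6) therefore gives

$$f^b(A)+F^b(\Lambda\setminus A)\le\mathbb E[f^b(\Lambda)\mid\omega_{I_0}]+C\eta\beta n,$$

$$F^a(A)+f^a(\Lambda\setminus A)\le\mathbb E[f^a(\Lambda)\mid\omega_{I_0^c}]+C\eta\beta n .$$

Adding these,

$$X(A)\le Y(I_0)+C\eta\beta n+F^b(\Lambda)-F^b(\Lambda\setminus A)-F^a(A).$$

Apply (7) to the last two terms. The volume contributions cancel because $F^0(\Lambda)=F^1(\Lambda)$, leaving (12). ∎

**Lemma 4.** *There is $\beta_0=\beta_0(d,\delta)$ such that, for large $k_0$ and $K$, uniformly in $\beta\ge\beta_0$ and in the anisotropies,*

$$F^0(\Lambda)=F^1(\Lambda)\ \text{ and }\ \theta\le\delta\quad\Longrightarrow\quad\theta\le\delta/2 .\tag{14}$$

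*Proof.* Let $U=\{i\in\Lambda:S_i\ne a\}$. We first show that, for a fixed $A\subset\Lambda$ with $|\partial A|=n$,

$$\mu^a_\Lambda\big(|\partial A\setminus\partial U|\le n/12\big)\le4^ne^{-\beta n/4+X(A)} .\tag{15}$$

There are at most $2^n$ choices for $E=\partial A\cap\partial U$. On a bond $(i,j)\in E$ we have $S_i\ne a=S_j$.

For $a=1$, each bond of $E$ contributes $\frac12-S_i\ge\frac12$ to $H^1_\Lambda-H^0_A-H^1_{\Lambda\setminus A}$. Every other bond of $\partial A$ contributes at least $-\frac52$. The total is at least $n/4$, giving (15).

For $a=0$, let $\tilde H$ be $H_A^1$ without the boundary terms of $E$. The same count gives $H^0_\Lambda-\tilde H-H^0_{\Lambda\setminus A}\ge n/4$. The first endpoints of the bonds of $E$ satisfy $S_i^2=1$. Expanding the product of $1_{S_i=1}=(S_i^2+S_i)/2$ and using Griffiths' first inequality, we may replace these constraints by $S_i=1$ at the price of a factor $2^n$. Under the new constraints $\tilde H=H^1_A$, and (15) follows.

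Now suppose $|U|\ge\delta|\Lambda|/4$. Lemma 2 supplies a regular $A$ with $|A|\ge\delta|\Lambda|/8$. Since $|\partial A|\ge2d|A|^{(d-1)/d}$,

$$n\ge n_0:=(\delta/8)^{(d-1)/d}|\partial\Lambda| .$$

With $\theta\le\delta$, the last term of (12) is at most $20\delta^{1/d}\beta n\le\beta n/20$. For large $k_0$, all regular sets with $n\ge n_0$ then satisfy $X(A)\le\beta n/10$, outside a disorder event of probability at most $CN^{d+1}e^{-cN^{2/3}}$. Off that event,

$$\mu_\Lambda^a\big(|U|\ge\delta|\Lambda|/4\big)\le\sum_{n\ge n_0}e^{Cn-3\beta n/20}.$$

For large $\beta_0$ both bounds tend to zero as $K\to\infty$. Thus $\theta\le\delta/4+o(1)$. ∎

The implication (14) is what we need for the phase diagram. It will be used in a forbidden gap argument, in the spirit of [17].

## 3. The phase diagram

Let $m_{\rm pure}(T)$ be the order parameter of the uniform model with $\Delta_i\equiv\Delta_0$, and $T_c$ its critical temperature. For $\Delta_0=-\infty$ these are the magnetization and critical temperature of the Ising model.

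**Theorem.** *Let $d\ge3$ and $0<\delta\le400^{-d}$. There are $M$, $k_*$ and $T_0>0$, depending only on $d$ and $\delta$, such that the following hold for all $k_0\ge k_*$, $\Delta_0\in[-\infty,0]$ and real $\Delta_1\ge\Delta_0$.*

*(i) For $0<T\le T_0$ there is a continuous curve $\Delta^*(T)$, with*

$$|\Delta^*(T)-d|\le C\big(p+Te^{-1/(2T)}\big),\tag{16}$$

*such that $q\ge1-\delta$ for $\Delta_1\le\Delta^*$ and $q\le\delta$ for $\Delta_1>\Delta^*$. On this curve there coexist two Gibbs states, with ⁴He concentrations at least $1-\delta$ and at most $\delta$. Both have a positive superfluid order parameter.*

*(ii) For every $\Delta_1$, $m>0$ if and only if $T<T_c$. As $T\uparrow T_c$, $m\to0$ uniformly in $\Delta_1$. For $T\ge T_c$ the Gibbs state is unique.*

*(iii) For $T\ge d$ one has $q-q^0\le\delta$. Moreover $T_c>d$ if $\Delta_0\le-d$.*

The concentration $p$ tends to zero as $k_0\to\infty$, while $T_0$ and $T_c$ stay fixed. The value $\Delta_0=-d$ is the one used for the finite temperature diagrams of [4].

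**The coexistence line.** Let $\beta\ge\beta_0$ and $h=d-\Delta_1$. In the box $\Lambda$, with the truncated aerogel,

$$F^1(\Lambda)-F^0(\Lambda)=\mathbb E\log\mu^0_\Lambda\Big[\exp\Big(\beta\sum_{(i,j)\in\partial\Lambda}\big(S_i-\tfrac12\big)\Big)\Big].\tag{17}$$

This is analytic in $h$, and nondecreasing by Griffiths' inequalities. Its limit as $h\to-\infty$ is at most $\beta(p-\frac12)|\partial\Lambda|<0$. Its limit as $h\to+\infty$ is at least $[(1-p)\log\cosh\beta-\beta/2]\,|\partial\Lambda|>0$. It therefore has a unique zero, which depends continuously on the other parameters.

Follow this zero along a path indexed by $u\in(0,1]$. The inverse temperature is $\beta/u$, and the field $h_i$ on the aerogel moves continuously from $0$, as $u\to0$, to $d-\Delta_0$ at $u=1$.

For $|h|\le1/(4|\Lambda|)$ and small $u$, the constant configuration $a$ minimizes $H_\Lambda^a$ with an energy gap bounded below. For fixed $h\neq0$ in this range, (17) has the sign of $h$ once $u$ is small. So the zero tends to $0$ and $\theta\to0$ as $u\to0$. Along the path $\theta$ is continuous, and by (14) it avoids $(\delta/2,\delta]$. At $u=1$ we obtain a field $h_K$ for which $\theta\le\delta/2$.

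Let $h^*\in[-\infty,\infty]$ be a limit point of $h_K$ as $K\to\infty$, and fix a cube $B$ centred at $o$. If $i+B\subset\Lambda$, monotonicity in the volume gives $\mu^a_\Lambda(S_i\ne a)\ge\mu^a_{i+B}(S_i\ne a)$. The truncated and full aerogels agree on $B$ with probability tending to one. For the full aerogel at $h^*$, therefore,

$$\mathbb E\,\mu_B^a(S_o\ne a)\le\delta/2\qquad(a=0,1).$$

An infinite $h^*$ would make one of these numbers at least $1-p$, so $h^*$ is finite. Letting $B\uparrow\mathbb Z^d$, we find

$$q^0\le\delta/2,\qquad q\ge1-\delta/2\qquad\text{at }\Delta^*=d-h^* .\tag{18}$$

The quenched pressure of (1) is convex in $\Delta_1$ and independent of boundary conditions. At its points of differentiability, which are dense, both states have the same ⁴He density outside the aerogel. There $q\le q^0+p$. Monotonicity and (18) now give the bounds on $q$ in (i). They also show that (18) holds at only one value of $\Delta_1$.

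To locate the transition, let $P(h)=\lim F^0(\Lambda)/|\Lambda|$ for the full aerogel. Without aerogel, $0\le P\le\log(1+2e^{-\beta/2})$. The lower bound comes from a constant configuration, and the upper bound from keeping only the bonds of a spanning tree in (5). Lemma 1 then gives $|P|\le C\beta p+2e^{-\beta/2}$. Between $0$ and $h^*$, the bounds on $q$ show that $P'$ has constant sign and modulus at least $\beta/2$ almost everywhere. This proves (16). The inequalities (18) pass to limits by semicontinuity, so $\Delta^*$ is continuous in $T$.

The two coexisting states are $\langle\cdot\rangle^1$ at $\Delta^*$ and its monotone limit as $\Delta_1\downarrow\Delta^*$. We take $T_0\le1/\beta_0$ below the value of $T_c$ for $\Delta_0=0$. Both states are then superfluid by the lower bound on $m$ proved next, which does not depend on $\Delta_1$.

**The λ line.** We use the random-cluster representation [18], in which neighbours with $S_i=S_j\ne0$ are joined by an open edge with probability $1-e^{-2\beta}$. In it, $\langle S_i\rangle^1$ is the probability that $i$ belongs to an infinite open cluster. Write $B_L=[-L,L]^d$. Two known facts about the uniform model with $\Delta_0\le0$ and $d\ge3$ are needed.

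- **Continuity:** $m_{\rm pure}(T_c)=0$. This follows from Theorems 1.1 and 1.2 of [7], and from [19] when $\Delta_0=-\infty$.
- **Local uniqueness:** for $T<T_c$, the following event has probability tending to one as $L\to\infty$, uniformly in the boundary condition on $B_{10L}$. An open path joins $B_L$ to the boundary of $B_{8L}$, and all open paths crossing $B_{4L}\setminus B_{2L}$ are connected within $B_{8L}$. This is the main result of [20], and follows from [21] when $\Delta_0=-\infty$. The particular aspect ratios are immaterial.

Since $\Delta_1\ge\Delta_0$, every realization satisfies

$$0\le\langle S_i\rangle^1\le m_{\rm pure}(T).\tag{19}$$

The right side vanishes for $T\ge T_c$ and, by semicontinuity, tends to zero as $T\uparrow T_c$. Every Gibbs state lies stochastically between $\langle\cdot\rangle^1$ and its spin reversal. When all magnetizations vanish these two coincide, so the Gibbs state is unique.

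Now fix $T<T_c$ and a small $\kappa=\kappa(d)>0$. Let $\mathcal V$ be the set of $y\in L\mathbb Z^d$ with $y+B_{10L}\subset\mathcal A$. Call $y$ *good* if the local uniqueness event occurs around it. The crossing clusters of neighbouring good points are connected.

Given the configuration outside $y+B_{10L}$, the measure inside is that of the uniform model, whatever $\Delta_1$ is. By the domination theorem of [22], for large $L$ the good points dominate independent site percolation on $\mathcal V$ of density $1-\kappa$. It suffices to show that this independent process percolates with positive probability.

Use a single network $\mathcal A_k$, with $k$ large. Tile space by cubes of side $3Rr$, each made of $R^d$ subcubes of side $3r$. If the largest label of a subcube lies in its central cube of side $r$, it marks a node. Each large cube contains such a node, independently, with probability $1-(1-3^{-d})^{R^d}$. Select one where possible. Selected nodes in adjacent large cubes are joined by a strand.

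Rounded to $L\mathbb Z^d$, a strand gives at most $d$ straight segments. Each is one side of a planar rectangle in $\mathcal V$ that is $\lfloor w/2L\rfloor$ points wide. The ends of a segment fail to be connected in its rectangle only if a chain of closed sites, with diagonal steps allowed, runs from the segment to another side. Counting these chains bounds the failure probability by

$$C\kappa+\ell_k(C\kappa)^{\lfloor w/2L\rfloor}.$$

Since $w\ge\log^2\ell_k$, the second term vanishes as $k\to\infty$.

The links between adjacent large cubes thus form a percolation process with bounded range of dependence. Its density is as close to one as we wish when $R$ is large, $\kappa$ small and $k$ large. It percolates by [22]. Some box $y+B_L$ therefore meets an infinite open cluster with probability bounded below independently of $\Delta_1$, and translation invariance gives

$$\inf_{\Delta_1}m>0\qquad(T<T_c).\tag{20}$$

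This completes (i) and (ii).

**Separation of the two lines.** In the uniform model with anisotropy $\Delta$, write $S_i=(\sigma_i+\tau_i)/2$ with Ising spins [7,14]. The couplings are $\beta/4$ between spins on neighbouring sites and $\frac12(\log2-\beta\Delta)$ between $\sigma_i$ and $\tau_i$.

For $\beta\Delta\le\log2$ this is a ferromagnet on a transitive amenable graph. Raoufi's theorem [23] states that its invariant Gibbs states are mixtures of the plus and minus states. Hence $q=q^0$.

For $\beta\Delta=\log2$ and $T\ge d$, the high temperature condition $4d\tanh(\beta/4)<1$ gives $m=0$. By monotonicity $m=0$ for larger $\Delta$ too, and again $q=q^0$.

Let $g_B=\mu^1_B(S_o^2)-\mu^0_B(S_o^2)$ in the uniform model. It is continuous in $(\beta,\beta\Delta)$ on the compact set $[0,1/d]\times[-\infty,\infty]$, and it decreases to zero there as $B$ grows. By Dini's theorem, some $B$ has $g_B\le\delta/2$ throughout. With aerogel, $q-q^0\le g_B+p|B|\le\delta$ for large $k_0$.

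Finally, the infrared bound [24] gives order whenever $\langle S_o^2\rangle>TG_d/(2d)$. Here $G_d<1.52$ is the expected number of visits of simple random walk to its starting point. At $T=d$ and $\Delta_0\le-d$, the right side is below $0.76$, while Griffiths' inequalities give $\langle S_o^2\rangle\ge2e/(1+2e)>0.84$. The inequality persists slightly above $T=d$, so $T_c>d$. This proves (iii). ∎

Correlations are essential for (ii). Take independent impurities with $p$ below the site percolation threshold, the pure case $p=0$ included. For $T\le T_c$ and $\Delta_1>2d$, a site outside the aerogel is occupied by ⁴He with conditional probability at most $2e^{-(\Delta_1-2d)/T_c}$. For large $\Delta_1$ the ⁴He does not percolate, so there is no superfluid phase at any temperature. Arranging the same concentration in strands raises the transition temperature from zero to $T_c$. By (19), no arrangement can do better.

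## 4. Conclusions

In [4], within the pair approximation, correlations were found to raise the critical temperature and to favour the detachment of the λ line. We have proved an optimal form of this effect in every dimension $d\ge3$. An arbitrarily dilute aerogel with summable correlations places the λ line exactly at $T_c$ for all $\Delta_1\ge\Delta_0$. The Gibbs state is unique at every point of this line, so the boundary of the superfluid phase has no first order part, no tricritical point and no critical end point.

Phase separation persists up to a temperature that does not shrink with the aerogel concentration, and it takes place between two superfluids. For the anisotropy used in [4], any jump in concentration larger than $\delta$ is confined below $k_BT=dJ$, strictly under the λ line.

The result has limits. The exact position of the λ line relies on strands of unbounded thickness, and near $T_c$ our lower bound on $m$ comes from very rare strands. We follow the coexistence line only up to $T_0$, and we do not exclude jumps smaller than $\delta$ elsewhere inside the superfluid phase. As in [3,4], the order parameter has Ising rather than XY symmetry. Continuity of the transition for an aerogel of finite correlation range is not settled here, nor is the question of universality raised in [4].

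## References

[1] M. Blume, V.J. Emery and R.B. Griffiths, Phys. Rev. **A 4** (1971) 1071.

[2] S.B. Kim, J. Ma and M.H.W. Chan, Phys. Rev. Lett. **71** (1993) 2268.

[3] A. Maritan, M. Cieplak, M.R. Swift, F. Toigo and J.R. Banavar, Phys. Rev. Lett. **69** (1992) 221.

[4] C. Buzano, A. Maritan and A. Pelizzola, arXiv:cond-mat/9305036.

[5] A. Falicov and A.N. Berker, Phys. Rev. Lett. **74** (1995) 426; A. Lopatnikova and A.N. Berker, Phys. Rev. **B 55** (1997) 3798.

[6] M. Cieplak, A. Maritan, M.R. Swift, F. Toigo and J.R. Banavar, arXiv:cond-mat/0210020.

[7] T.S. Gunaratnam, D. Krachun and C. Panagiotis, arXiv:2210.13394.

[8] M. Aizenman and J. Wehr, Commun. Math. Phys. **130** (1990) 489.

[9] J. Bricmont and A. Kupiainen, Commun. Math. Phys. **116** (1988) 539.

[10] J. Ding and Z. Zhuang, Commun. Pure Appl. Math. **77** (2024) 37.

[11] Y. Chen, J. Zhou, R. Liu and H.-J. Zhou, arXiv:2507.11445.

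[12] M. Zahradník, in *Phase Transitions: Mathematics, Physics, Biology*, R. Kotecký ed., World Scientific (1993).

[13] T. Vojta, J. Phys. **A 36** (2003) 10921.

[14] R.B. Griffiths, J. Math. Phys. **10** (1969) 1559; J. Ginibre, Commun. Math. Phys. **16** (1970) 310.

[15] T. Bodineau, D. Ioffe and Y. Velenik, J. Math. Phys. **41** (2000) 1033.

[16] D.S. Fisher, J. Fröhlich and T. Spencer, J. Stat. Phys. **34** (1984) 863; J.T. Chalker, J. Phys. **C 16** (1983) 6615.

[17] M. Biskup and R. Kotecký, Commun. Math. Phys. **264** (2006) 631.

[18] B.T. Graham and G.R. Grimmett, J. Stat. Phys. **125** (2006) 283.

[19] M. Aizenman, H. Duminil-Copin and V. Sidoravicius, Commun. Math. Phys. **334** (2015) 719.

[20] T.S. Gunaratnam, D. Krachun, C. Panagiotis, R. Panis and F. Severo, arXiv:2608.18045.

[21] A. Pisztora, Probab. Theory Relat. Fields **104** (1996) 427; T. Bodineau, ibid. **132** (2005) 83.

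[22] T.M. Liggett, R.H. Schonmann and A.M. Stacey, Ann. Probab. **25** (1997) 71.

[23] A. Raoufi, Ann. Probab. **48** (2020) 760.

[24] J. Fröhlich, B. Simon and T. Spencer, Commun. Math. Phys. **50** (1976) 79.
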